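\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\title[Regularity of the density of the supremum]
{The exact regularity of the density of the supremum of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a real L\'evy process, other than a subordinator, whose characteristic exponent has a real part growing at least like a positive power. We give a necessary and sufficient condition on its L\'evy measure $\Pi$ for the density $f_t$ of its supremum over $[0,t]$ to be continuous, or of any given class $C^r$, away from $0$. The condition is that the positive part of $\Pi$ acquires this regularity after one convolution with a fixed probability measure. In particular, $f_t$ is smooth if and only if $\Pi$ is smooth on the positive half line, whatever the negative jumps are. We identify the leading singular part of $f_t$, and we obtain smoothness results for first passage times and for the joint law of the process and its supremum. Without power growth, $f_t$ may be unbounded on every interval although $\Pi$ and the transition densities are smooth.
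\end{abstract}

\maketitle

\section{Introduction}

The law of the supremum $\overline X_t=\sup_{s\le t}X_s$ of a real L\'evy process $X$ has been determined by a double transform since the work of Baxter and Donsker \cite{BD}. Local properties of this law are hard to extract from that formula. Yet they are what is needed to apply It\^o's formula to first passage probabilities, or to differentiate such probabilities with respect to the barrier.

Chaumont \cite{Ch} characterised the absolute continuity of $\overline X_t$. For processes with bounded transition densities, Chaumont and Ma{\l}ecki \cite{CM} then showed that the density $f_t$ is continuous exactly where the derivative of the ladder height renewal function $h$ is. They also described $f_t$ near $0$ and for large $t$; see further \cite{CM2}. Since $h$ is rarely known, the problem remained of reading the regularity of $f_t$ from the characteristics of $X$. Finer results have relied on additional structure, such as scaling \cite{DS,PS,GKM} or complete monotonicity of the jumps \cite{Kw}. When $X$ has no negative jumps, $h$ is expressed through a scale function and solves an explicit renewal equation. In that case Chan, Kyprianou and Savov \cite{CKS} related its smoothness to that of the L\'evy measure, under restrictions on the small jumps; see also \cite{KKR,BOS}, and \cite{DoS} for subordinators with drift.

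Here we solve the problem at fixed times and for jumps of both signs, assuming only that $X$ is not a subordinator and that the real part of its exponent is bounded below by a power. Let $K$ be the convolution of the laws of $X$ and $\overline X$ at an independent exponential time. We prove that $f_t$ has exactly the regularity of $K*\Pi$, where $\Pi$ is cut off to the right of the origin. For processes close to a stable process with parameters $(\alpha,\rho)$, this means a gain of exactly $\alpha(1+\rho)$ derivatives over $\Pi$. We also show that the criterion breaks down completely for processes of index zero.

Section \ref{prelim} collects the identities of fluctuation theory that we use, together with two estimates on the resolvent. The results are stated in Section \ref{main} and proved in Section \ref{proofs}. The main step there is a comparison between the singularities of a convolution exponential and those of its logarithm.

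\section{Preliminaries}\label{prelim}

Let $X$ be a real L\'evy process issued from $0$, with Gaussian coefficient $\sigma$, L\'evy measure $\Pi$ and exponent $\Psi$, so that $\e(e^{i\xi X_t})=e^{-t\Psi(\xi)}$. We put $\overline\Pi(x)=\Pi((x,\infty))$ and write $F_t$ for the law of $\overline X_t$. We use the following assumptions, where $\beta$ is some positive number:
\[
\left\{\begin{array}{ll}
(A)&|\Psi(\xi)|\ge|\xi|^\beta\ \text{ for all large }|\xi|,\\[2pt]
(B)&\re\Psi(\xi)\ge|\xi|^\beta\ \text{ for all large }|\xi|,\text{ and $X$ is not a subordinator.}
\end{array}\right.
\]
The bound in $(B)$ holds if $\sigma>0$, or under Orey's condition that $\int_{|x|\le\eps}x^2\,\Pi(dx)\ge c\,\eps^{2-\alpha}$ for some $\alpha,c>0$ and all small $\eps$. Under $(B)$, $X_t$ has a smooth density $p_t$, and $F_t$ has a density $f_t$ on $(0,\infty)$, see \cite{Ch}. The weaker condition $(A)$ also covers all processes of bounded variation with a nonzero drift. It is in force everywhere except in Theorem \ref{sharp}.

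Let $\M$ be the convolution algebra of finite complex measures on $\R$. Its total variation norm is $\|\cdot\|$ and its exponential is $\exp$. We write $\hat m(\xi)=\int e^{i\xi x}m(dx)$, we denote by $m_+$ the restriction of $m$ to $(0,\infty)$, and we identify measures with their densities. For $q>0$ set
\[
G_q=\int_0^\infty e^{-qs}\,\p(X_s\in\cdot)\,ds,\qquad \nu_q=\int_q^\infty G_p\,dp\quad\text{on }\R\setminus\{0\},
\]
and $G=G_1$, $\nu=\nu_1$. If $\mathbf e$ is an independent standard exponential time, then $G$ is the law of $X_{\mathbf e}$. We denote by $S$ the law of $\overline X_{\mathbf e}$, and we define
\[
K=S*G .
\]
Recall from \cite[Chap.~VI]{Be} that at an independent exponential time of rate $q$, the variables $X$ and $\overline X$ are infinitely divisible, with no drift and with L\'evy measures $\nu_q$ and $(\nu_q)_+$. Moreover $\overline X$ and $\overline X-X$ are independent at that time. With
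\[
D_q=(\nu_q-\nu)_+=-\int_1^q(G_p)_+\,dp,\qquad b(q)=q^{-1}e^{-D_q(\R)},
\]
this gives
\begin{equation}\label{WH}
\int_0^\infty e^{-qt}F_t\,dt=b(q)\,S*\exp(D_q).
\end{equation}

Let $n$ be the excursion measure of $\overline X-X$ and $\zeta$ the lifetime of an excursion. Let $h$ be the renewal function of the ascending ladder height process. As in \cite{CM}, the exponent $\kappa$ of the ladder process is normalised by $\kappa(1,0)=1$. Fristedt's formula says that $qb(q)=\kappa(q,0)$, and that $S*\exp(D_q)$ has Laplace transform $1/\kappa(q,\cdot)$. Therefore, for some ${\tt d}\ge0$,
\begin{equation}\label{ladder}
b(q)={\tt d}+\int_0^\infty e^{-qt}n(t<\zeta)\,dt,\qquad dh=S*\exp(D_0),\qquad D_0=\sum_{j\ge1}\frac{(G^{*j})_+}{j}.
\end{equation}
The formula for $dh$ is obtained by monotone convergence as $q\downarrow0$.

If $X$ is not a subordinator, then $n(t<\zeta)>0$ for all $t>0$. Indeed, choose $z$ with $\p(\overline X_t<z)>0$, and then $u$ with $\p(X_u<-z)>0$. With positive probability $X$ is negative throughout $[u,u+t]$.

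Next we introduce the function spaces. The Sobolev spaces on $\R$ are denoted by $H^s$, and $\mathcal H$ is their union; note that $\M\subset H^{-1}$. Convolution with a distribution whose Fourier transform is continuous and of polynomial growth is defined on $\mathcal H$ as a Fourier multiplier. For $r\ge0$, $C^r$ is the space of functions on $\R$ whose derivatives of order at most $\lfloor r\rfloor$ are bounded and continuous, the last one being uniformly H\"older of order $r-\lfloor r\rfloor$. We set $C^\infty=\bigcap_rC^r$. The corresponding local classes are denoted by $C^r_{\rm loc}$.

Let $\D$ be the set of smooth functions whose derivatives of all orders $\ge1$ are integrable. Let $\D_\eps$ consist of those with support in $(\eps,\infty)$, and put $\D_+=\bigcup_{\eps>0}\D_\eps$. For a space $E\subset\mathcal H$ and a distribution $v$, we write
\[
v\in E(\eps)\quad\text{if}\quad\varphi v\in E\ \text{ for all }\varphi\in\D_\eps .
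\]
We write $v\in E_+$ if this holds for every $\eps>0$, and $v\in E_\infty$ if it holds for some $\eps>0$. Thus a measure is in $C^r_+$ when, on each half line $(\eps,\infty)$, it has a density which is the restriction of a function of $C^r$.

Let $T_y$ be the translation by $y$. Given $\gamma\in(0,1)$, let $\B$ be the Banach space of those $m\in\M$ for which
\[
\|m\|_\B=\|m\|+\sup_{y\ne0}|y|^{-\gamma}\|T_ym-m\|<\infty .
\]
Clearly $\|m*m'\|_\B\le\|m\|_\B\|m'\|$. Taking $y=\pi/\xi$ shows that $|\hat m(\xi)|\le C\|m\|_\B(1+|\xi|)^{-\gamma}$. Hence convolution with $m\in\B$ maps $H^s$ into $H^{s+\gamma}$. Multiplication by a bounded Lipschitz function is a bounded operator on $\B$. So is $m\mapsto m_+$, because $|m|((x,x+y])\le\|T_ym-m\|$.

We call a real signed Radon measure $a$ on $\R\setminus\{0\}$ \emph{logarithmic} if
\begin{equation}\label{log}
\int\min(1,|\eta x|)\,|a|(dx)\le C\log(2+|\eta|),\qquad \|\varphi a\|_\B\le C(\|\varphi\|_\infty+\|\varphi'\|_\infty),
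\end{equation}
for all $\eta\in\R$ and all bounded Lipschitz $\varphi$ with $\varphi(0)=0$. These measures form a vector space. It is stable under $a\mapsto a_+$ and under multiplication by bounded Lipschitz functions.

\begin{lemma}\label{besov}
Under $(A)$, one can choose $\gamma$ so that $G\in\B$ and $\nu$ is logarithmic.
\end{lemma}

\begin{proof}
Let $\Psi_0$ be the exponent of $X$ with its jumps of modulus greater than $1$ removed. Then $\Psi_0-\Psi$ is the transform of a finite measure, and $|\Psi_0'(\xi)|\le C(1+|\xi|)$. We use the elementary bound
\begin{equation}\label{carlson}
\|u\|_{L^1}\le C(\|\hat u\|_{L^2}+\|\hat u'\|_{L^2}).
\end{equation}
By $(A)$, the right side is finite for $\hat u=\xi(1+\Psi_0)^{-k}$ when $k$ is large. Since $\hat G=(1+\Psi_0)^{-1}(1+(\Psi_0-\Psi)\hat G)$, it follows that $G^{*k}$ has an integrable derivative.

For $p\ge1$, the resolvent equation gives $G_p=G*m_p$, where $m_p=\delta_0+(1-p)G_p$ has norm at most $2$. It also gives
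\[
G=\sum_{j=1}^k(p-1)^{j-1}G_p^{*j}+(p-1)^k\,G^{*k}*m_p^{*k}*G .
\]
The sum over $j$ has norm at most $k/p$, so $\|T_yG-G\|\le2k/p+C|y|p^k$. For $|y|\le1$, take $p=|y|^{-\gamma_0}$ with $\gamma_0=1/(k+1)$. We get $\|T_yG-G\|\le C|y|^{\gamma_0}$. The same bound then holds for $G_p=G*m_p$, uniformly in $p\ge1$.

Every L\'evy process satisfies $\e\min(1,|X_s|)\le C\sqrt s$. Hence $\e\min(1,|\eta X_s|)\le\min(1,C(1+|\eta|)\sqrt s)$. Integrating against $e^{-s}ds/s$ gives the first bound in \eqref{log}. If $\varphi(0)=0$ and $\|\varphi\|_\infty+\|\varphi'\|_\infty\le1$, we also obtain $\|\varphi G_p\|\le Cp^{-3/2}$. Thus $\|\varphi\nu\|\le C$ and, for $|y|\le1$,
\[
\|T_y(\varphi\nu)-\varphi\nu\|\le C\int_1^\infty\min(p^{-3/2},|y|^{\gamma_0})\,dp\le C|y|^{\gamma_0/3}.
\]
So $\gamma=\gamma_0/3$ will do.
\end{proof}

From now on $\gamma$ has this value. The next lemma will allow us to invert \eqref{WH}. The region which appears in it is the one attached to the semigroups of Crandall and Pazy \cite{CP}.

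\begin{lemma}\label{region}
Under $(B)$, there are $c,\theta\in(0,1/2]$ such that $G_q$ and $D_q$ extend to holomorphic $\B$-valued functions on $\Omega=\{q:\re q>1-c(1+|\im q|)^\theta\}$, with
\[
\|G_q\|\le2,\qquad\|D_q\|\le C\log(2+|q|),\qquad\|D_q\|_\B\le C(1+|q|)^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{carlson} to $\xi^je^{-s\Psi_0}$ for $j\le2$, and convolve with the law of the large jumps. This gives $\|p_s\|_{W^{2,1}}\le C(1+s^{-1/\theta})$ for some $\theta\le1/2$ and all $s>0$. The generator is bounded from $W^{2,1}$ to $L^1$, so $\|p_{s+u}-p_s\|\le Cu(1+s^{-1/\theta})$. Set $g_s=e^{-s}p_s$ for $s>0$, and $g_s=0$ otherwise. For $|y|\ge\pi$ and $u=\pi/|y|$,
\[
2\|G_{1+iy}\|\le\int_\R\|g_{s+u}-g_s\|\,ds\le2u+\int_0^\infty e^{-s}\min\big(2,Cu(1+s^{-1/\theta})\big)\,ds\le Cu^\theta .
\]
Choose $c$ so that $c(1+|y|)^\theta\|G_{1+iy}\|\le1/2$ for all $y$.

For $q=1-u+iy\in\Omega$ with $u\ge0$, define $G_q=\sum_{j\ge0}u^jG_{1+iy}^{*(j+1)}$. Then $\|G_q\|\le2\|G_{1+iy}\|\le2$. Throughout $\Omega$ we have $\hat G_q=1/(q+\Psi)$. Hence $\delta_0+(q-1)G$ is invertible in $\M$, with inverse $\delta_0+(1-q)G_q$, and $G_q$ is the convolution of $G$ with this inverse. So $G_q$ is holomorphic in $\B$ with $\|G_q\|_\B\le C(1+|q|)$. The extension of $D_q$ and the last bound follow by integration.

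Finally, for $\re q\ge1$,
\[
\|D_q\|\le\int_0^\infty\min(2,|q-1|s)\,e^{-s}\frac{ds}s\le C\log(2+|q|).
\]
Moving horizontally from $1+iy$ to $1-u+iy\in\Omega$ adds at most $2u\|G_{1+iy}\|\le1$.
\end{proof}

We call a holomorphic function on $\Omega$, with values in a Banach space, \emph{moderate} if its norm is bounded by a polynomial in $|q|$. By Lemma \ref{region}, $b(q)$ and $\exp(D_q)$ are moderate. For a moderate $\Phi$, set
\[
I_t\Phi=\frac1{2\pi i}\int_\Gamma e^{qt}\Phi(q)\,dq,\qquad\Gamma=\{q:\re q=1-\tfrac c2(1+|\im q|)^\theta\},
\]
with $\Gamma$ oriented upwards. This is an infinitely differentiable function of $t>0$.

If a scalar moderate $\Phi$ is, for $q>1$, the Laplace transform of a measure, then this measure has density $I_t\Phi$ on $(0,\infty)$. To see this, invert $q^{-k}\Phi(q)$ along a vertical line for a large $k$, move the line to $\Gamma$, and differentiate $k$ times. We apply this to \eqref{ladder} and to the Fourier transform of \eqref{WH}. Since $n(t<\zeta)$ is monotone and $\hat F_t(\xi)$ is continuous in $t$, we obtain under $(B)$, for all $t>0$,
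\begin{equation}\label{inv}
n(t<\zeta)=I_tb,\qquad F_t=I_t\big[b(q)\,S*\exp(D_q)\big].
\end{equation}

\section{Main results}\label{main}

Our first theorem is the criterion announced in the introduction.

\begin{theorem}\label{criterion}
Assume $(B)$ and let $0\le r<\infty$. The following conditions are equivalent:
\begin{enumerate}
\item $f_t\in C^r_+$ for some $t>0$,
\item $f_t\in C^r_+$ for every $t>0$,
\item $S\in C^r_+$,
\item $K*(\varphi\Pi)\in C^r$ for every $\varphi\in\D_+$.
\end{enumerate}
They imply
\begin{enumerate}
\item[(5)] $h'\in C^r_{\rm loc}(0,\infty)$.
\end{enumerate}
Suppose in addition that $\Pi\in C^r_\infty$, which is the case if the positive jumps are bounded. Then $(1)$--$(5)$ are equivalent. Moreover, $C^r_+$ may be replaced by $C^r_{\rm loc}(0,\infty)$ in $(1)$--$(3)$, and it suffices to consider $\varphi$ with compact support in $(4)$.

The assertions which do not involve $f_t$ hold under $(A)$ alone.
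\end{theorem}

Condition (4) concerns a single positive jump. It asks that this jump, added to independent copies of $X_{\mathbf e}$ and $\overline X_{\mathbf e}$, have a density in $C^r$. Some control of $\Pi$ at $+\infty$ is to be expected, since a large upward jump that follows a large downward jump can produce a supremum of moderate size. Since $K$ is a probability measure, $f_t$ is always at least as regular as $\Pi$. For symmetric $X$ we have $|\hat K|=(1+\Psi)^{-3/2}$, so $f_t$ is continuous whenever this function is integrable.

The singularities themselves can be described to leading order.

\begin{theorem}\label{leading}
Assume $(B)$ and let $s\in\R$. Conditions $(1)$--$(4)$ remain equivalent when $C^r$ is replaced by $H^s$. When they hold, for all $t>0$ and $\varphi\in\D_+$,
\[
\varphi f_t-n(t<\zeta)\,K*(\varphi\Pi)\in H^{s+\gamma},
\]
where $\gamma>0$ depends only on $X$. If $\varphi$ has compact support, then also $\varphi\,(f_t-n(t<\zeta)h')\in H^{s+\gamma}$.
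\end{theorem}

It was shown in \cite{CM} that $n(t<\zeta)$ is the limit of $f_t(x)/h'(x)$ as $x\downarrow0$. By Theorem \ref{leading}, the same factor governs the strongest singularities on the whole half line.

We turn to infinite differentiability, for which the measure $K$ disappears from the criterion. For stable processes, the smoothness of the joint density in (iii) is due to Gonz\'alez C\'azares, Kohatsu-Higa and Mijatovi\'c \cite{GKM}.

\begin{corollary}\label{smooth}
Assume $(B)$.
\begin{enumerate}
\item[(i)] The map $t\mapsto F_t$ is infinitely differentiable on $(0,\infty)$ in total variation. Hence the first passage time above any level $x>0$ has a smooth density on $(0,\infty)$.
\item[(ii)] We have $f_t\in C^\infty_+$ for some, or for all, $t>0$ if and only if $\Pi\in C^\infty_+$. In this case $f_t(x)$ is smooth in $(t,x)\in(0,\infty)^2$.
\item[(iii)] Suppose that the L\'evy measures of $X$ and $-X$ are both in $C^\infty_+$. Then $(\overline X_t,\overline X_t-X_t)$ has a density on $(0,\infty)^2$ which is smooth in $(t,x,y)\in(0,\infty)^3$. The same is true of the transition density of $X$ killed on entering $(-\infty,0)$.
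\end{enumerate}
\end{corollary}

Condition (4) becomes explicit when $X$ is close at small scales to a strictly stable process $X'$. Let $\Psi'$ denote the exponent of $X'$, $\alpha$ its index, and $\rho=\p(X_1'>0)$. We consider three cases.
\begin{enumerate}
\item[(a)] $\sigma>0$. Then $X'$ is the Brownian part, and $(\alpha,\rho)=(2,1/2)$.
\item[(b)] $X$ has bounded variation and drift $d\ne0$. Then $X'_t=dt$ and $\alpha=1$, with $\rho=1$ if $d>0$ and $\rho=0$ if $d<0$.
\item[(c)] $0<\alpha<2$ and $0<\rho<1$. For some $\alpha'<\alpha$, some signed measure $\widetilde\Pi$ with $\int\min(1,|x|^{\alpha'})|\widetilde\Pi|(dx)<\infty$, and some real $d$,
\[
\Psi(\xi)-\Psi'(\xi)=\begin{cases}\int(1-e^{i\xi x})\,\widetilde\Pi(dx),&\alpha\le1,\\[2pt]
-id\xi+\int(1-e^{i\xi x}+i\xi x\mathbf 1_{|x|\le1})\,\widetilde\Pi(dx),&\alpha>1.\end{cases}
\]
\end{enumerate}
Case (c) contains tempered and truncated stable processes (without drift if $\alpha<1$), plus an arbitrary compound Poisson process. Condition $(B)$ is automatic in cases (a) and (c). We write $B^s_{\infty,\infty}$ for the H\"older--Zygmund space of order $s\in\R$.

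\begin{corollary}\label{explicit}
Assume $(B)$ and one of {\rm(a)}, {\rm(b)}, {\rm(c)}. Put $\omega=\alpha(1+\rho)$.
\begin{enumerate}
\item[(i)] For non-integer $r>0$, $f_t\in C^r_+$ if and only if $\Pi\in(B^{r-\omega}_{\infty,\infty})_+$. This is always so when $r<\omega-1$.
\item[(ii)] In cases {\rm(a)} and {\rm(b)}, $\omega$ equals $3$, $2$ or $1$. For every $r\ge0$, integer or not,
\[
f_t\in C^{r+\omega-1}_+\quad\Longleftrightarrow\quad\overline\Pi\in C^r_+ .
\]
\item[(iii)] In case {\rm(c)}, if $\omega\le1$ and $\Pi$ has an atom in $(0,\infty)$, then $f_t\notin C^0_+$.
\end{enumerate}
\end{corollary}

For example, add to a symmetric $\alpha$-stable process an independent Poisson process. Its supremum has a continuous density on $(0,\infty)$ if and only if $\alpha>2/3$. For processes without negative jumps, (ii) is to be compared with Theorems 2 and 3 of \cite{CKS}.

Our last result shows that power growth is the right assumption. Let $\Psi^*(R)=\sup_{|\xi|\le R}|\Psi(\xi)|$.

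\begin{theorem}\label{sharp}
Suppose that $X$ has negative jumps and that
\[
\liminf_{R\to\infty}\frac{\log\Psi^*(R)}{\log R}=0 .
\]
Then there is a probability density $g$, smooth on $(0,\infty)$ and vanishing outside $(0,1)$, with the following property. Let $Z$ be an independent compound Poisson process with L\'evy measure $g(x)\,dx$. For every $t>0$, there is no open subinterval of $(0,\infty)$ on which $\sup_{s\le t}(X_s+Z_s)$ has a bounded density.
\end{theorem}

If $X$ has negative jumps and $\re\Psi(\xi)$ is comparable with $\Psi^*(|\xi|)$ at infinity, then exactly one of $(B)$ and the hypothesis of Theorem \ref{sharp} holds. As an example, let $X$ be symmetric and purely discontinuous. Let its L\'evy density have bounded support, be smooth off $0$, and equal $|x|^{-1}\log(1/|x|)$ near $0$. Then $\Psi(\xi)$ is of order $\log^2|\xi|$. So $X+Z$ has smooth bounded transition densities and satisfies the assumptions of \cite{CM}. Its L\'evy density is smooth off $0$, but the density of its supremum is continuous at no point.

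\section{Proofs}\label{proofs}

For a logarithmic measure $a$, define $\mu_a\in\mathcal H$ by
\[
\hat\mu_a(\xi)=\exp\int(e^{i\xi x}-1)\,a(dx).
\]
By \eqref{log}, $\hat\mu_a$ and $1/\hat\mu_a$ have polynomial growth. Thus convolution with $\mu_a$ is a bijection of $\mathcal H$, whose inverse is convolution with $\mu_a^{-1}=\mu_{-a}$. If $a$ is finite, then $\mu_a=e^{-a(\R)}\exp(a)$ is invertible in $\M$.

The three examples that matter are $S=\mu_{\nu_+}$, $G=\mu_\nu$ and $G^{-1}=\mu_{-\nu}$. The Fourier transform of $G^{-1}$ is $1+\Psi$. By the L\'evy--Khintchine formula,
\begin{equation}\label{gen}
\varphi\,G^{-1}=-\varphi\,\Pi,\qquad\varphi\in\D_+ .
\end{equation}
So a single comparison between $\mu_a$ and $a$ will lead both from $S$ to $\nu$ and from $\nu$ to $\Pi$.

Write $e_\eta(x)=e^{i\eta x}$. We call a vector space $E$ \emph{admissible} if $H^N\subset E\subset\mathcal H$ for some $N$, and if $E$ is stable under the operators
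\begin{equation}\label{ops}
u\mapsto\varphi u,\qquad u\mapsto m*u,\qquad u\mapsto\int_\R m_\eta*(e_\eta u)\,d\eta .
\end{equation}
Here $\varphi\in\D$ and $m\in\M$. The map $\eta\mapsto m_\eta\in\M$ is continuous off $0$, and $(1+|\eta|)^k\|m_\eta\|$ is bounded for every $k$.

Multiplication by $e_\eta$ has polynomially bounded norm on $H^s$ and on $C^r$. Hence $H^s$ and $C^r\cap\mathcal H$ are admissible; for the latter, differentiate under the integral and use dominated convergence. A sum of two admissible spaces is admissible.

Given two admissible spaces, we say that $E'$ \emph{improves} $E$ if the last two operators in \eqref{ops} map $E$ into $E'$ whenever $m\in\B$ and $(1+|\eta|)^k\|m_\eta\|_\B$ is bounded for every $k$. Every admissible $E$ improves itself. Furthermore, if we set
\[
E^s=E+H^s,
\]
then $E^{s+\gamma}$ improves $E^s$. We have $\M\subset E^{-1}$, and $E^s=E$ for large $s$. All our converse implications will come from climbing this scale in finitely many steps.

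The first lemma is an analogue of the invariance of H\"ormander's spaces with temperate weights under multiplication by smooth functions \cite[Sec.~10.1]{Ho}.

\begin{lemma}\label{twist}
Let $a$ be logarithmic, $\mu=\mu_a$, and let $E'$ improve $E$. Then $\mu*E$ and $\mu*E'$ are admissible, and $\mu*E'$ improves $\mu*E$. If $a$ has bounded support, then
\begin{equation}\label{comm}
\varphi\,(\mu*u)-\mu*(\varphi u)\in\mu*E',\qquad u\in E,\ \varphi\in\D .
\end{equation}
\end{lemma}

\begin{proof}
Put $b_\eta=(e_\eta-1)a$. This finite measure depends continuously on $\eta$, and $e^{\|b_\eta\|}\le(2+|\eta|)^C$ by \eqref{log}. Since $\hat\mu(\xi+\eta)/\hat\mu(\xi)=\exp\hat b_\eta(\xi)$, we have
\begin{equation}\label{mod}
e_\eta\,(\mu*u)=\mu*\exp(b_\eta)*(e_\eta u).
\end{equation}
This shows that $\mu*E$ is stable under the last two operators in \eqref{ops}. It also shows that they map $\mu*E$ into $\mu*E'$ when the measures are in $\B$. Moreover $\mu*E$ contains some $H^N$, as $1/\hat\mu$ has polynomial growth.

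Suppose now that $a$ has bounded support. Then \eqref{log} gives $\|b_\eta\|_\B\le C|\eta|$, so that
\[
\|\exp(b_\eta)-\delta_0\|_\B\le C|\eta|(2+|\eta|)^C.
\]
For $\varphi\in\D$ we can write $\varphi'=\int w(\eta)e_\eta\,d\eta$, where $w$ is continuous and rapidly decreasing. Then $\varphi=\varphi(0)+\int w(\eta)(e_\eta-1)(i\eta)^{-1}d\eta$, and \eqref{mod} yields
\[
\varphi\,(\mu*u)-\mu*(\varphi u)=\mu*\int m_\eta*(e_\eta u)\,d\eta,\qquad m_\eta=\frac{w(\eta)}{i\eta}\big(\exp(b_\eta)-\delta_0\big).
\]
This computation is valid when $\hat u$ is smooth with compact support, for then $u$ and $\mu*u$ are Schwartz functions. It extends to $\mathcal H$ by density. Since $\|m_\eta\|_\B$ is rapidly decreasing, \eqref{comm} follows.

Taking $E'=E$ in \eqref{comm} shows that $\mu*E$ is stable under multiplication by $\D$. This remains true for any logarithmic $a$. Indeed, cutting $a$ off outside a bounded set changes $\mu$ by an invertible element of $\M$, and so does not change $\mu*E$.
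\end{proof}

The next lemma says that short steps cannot carry a strong singularity far. It rests on the classical identity $x\mu_a=\mu_a*(xa)$ for infinitely divisible laws, whose version for the ladder process is used in \cite{CM2}.

\begin{lemma}\label{short}
Let $a$ be logarithmic with support in $[-\eps,\eps]$, and let $\mu=\mu_a$. Then $\varphi\mu\in\mu*H^{j\gamma-1}$ for all integers $j\ge0$ and all $\varphi\in\D_{j\eps}$.
\end{lemma}

\begin{proof}
For $j=0$ this follows from Lemma \ref{twist}, because $\mu=\mu*\delta_0$ and $\delta_0\in H^{-1}$. Assume the result for $j$, and let $\varphi\in\D_{(j+1)\eps}$. Choose $\varphi_1\in\D_{j\eps}$ equal to $1$ on a neighbourhood of $[\inf\operatorname{supp}\varphi-\eps,\infty)$.

Differentiating $\hat\mu$ gives $x\mu=(xa)*\mu$. The measure $xa$ belongs to $\B$ and is supported in $[-\eps,\eps]$. Therefore
\[
\varphi\mu=\frac\varphi x\,\big((xa)*(\varphi_1\mu)\big).
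\]
The convolution lies in $\mu*H^{(j+1)\gamma-1}$. By Lemma \ref{twist}, this space is stable under multiplication by $\varphi/x\in\D$.
\end{proof}

We can now prove the comparison on which everything rests. In the sequel, $\star$ stands for either of the indices $+$ and $\infty$.

\begin{proposition}\label{key}
Let $a$ be logarithmic, $\mu=\mu_a$, and let $E'$ improve $E$. There is a constant $J$ such that, if $a\in E(\eps)$, then
\begin{equation}\label{keyeq}
\varphi\mu-\mu*(\varphi a)\in\mu*E',\qquad\varphi\in\D_{J\eps}.
\end{equation}
Moreover, for every admissible $E$,
\begin{equation}\label{keyiff}
a\in E_\star\quad\Longleftrightarrow\quad\mu\in(\mu*E)_\star .
\end{equation}
\end{proposition}

\begin{proof}
Choose $j\ge1$ with $H^{j\gamma-1}\subset E'$, and put $J=3j$. Let $\chi$ be smooth, equal to $1$ on $[-2\eps,2\eps]$ and supported in $[-3\eps,3\eps]$. Let $a_1$ and $a_2$ be the restrictions of $(1-\chi)a$ to the positive and to the negative half line. Both are in $\B$. Moreover $a_1\in E$, and $\varphi a=\varphi a_1$ for $\varphi\in\D_{J\eps}$.

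Put $\mu_0=\mu_{\chi a}$. For some constant $c>0$ we have $\mu=c\,\mu_0*\exp(a_1+a_2)$, so that $\mu*E'=\mu_0*E'$. Expanding $\exp(a_1)$ gives
\[
\mu=c\,\mu_0*\exp(a_2)+c\,\mu_0*a_1+c\,\mu_0*m*a_1
\]
for some $m\in\B$. We multiply by $\varphi$ and treat the three terms in turn.

The measure $\exp(a_2)$ is carried by $(-\infty,0]$. So in the first term we may replace $\mu_0$ by $\varphi_1\mu_0$, where $\varphi_1\in\D_{J\eps}$ equals $1$ near $[\inf\operatorname{supp}\varphi,\infty)$. By Lemmas \ref{short} and \ref{twist}, this term contributes an element of $\mu_0*E'$. The same holds for the third term, because $m*a_1\in E'$. By \eqref{comm}, the second term contributes $c\,\mu_0*(\varphi a)$ modulo $\mu_0*E'$.

Finally,
\[
(\mu-c\mu_0)*(\varphi a)=c\,\mu_0*\big(\exp(a_1+a_2)-\delta_0\big)*(\varphi a)\in\mu_0*E',
\]
since $\varphi a\in E$ and the middle factor is in $\B$. This proves \eqref{keyeq}.

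Taking $E'=E$ gives the direct implication in \eqref{keyiff}. Conversely, let $\mu\in(\mu*E)_\star$. We always have $a\in E^{-1}_\star$. Suppose that $a\in E^s_\star$, and apply \eqref{keyeq} to the pair $(E^s,E^{s+\gamma})$. We obtain $\varphi a\in\mu^{-1}*(\varphi\mu)+E^{s+\gamma}$, and so $a\in E^{s+\gamma}_\star$. After finitely many steps we reach $a\in E_\star$.
\end{proof}

Apply \eqref{keyiff} with the admissible space $S^{-1}*E$, first to $a=\nu_+$ and then to $a=-\nu$. In view of \eqref{gen},
\begin{equation}\label{chain}
S\in E_\star\quad\Longleftrightarrow\quad\nu\in(S^{-1}*E)_\star\quad\Longleftrightarrow\quad\Pi\in(K^{-1}*E)_\star .
\end{equation}
It remains to pass from the exponential time to fixed times and to $h$.

\begin{proposition}\label{time}
Let $E'$ improve $E$.
\begin{enumerate}
\item[(i)] Under $(B)$, if $S\in E_\star$, then $F_t-n(t<\zeta)S\in E'_\star$ for all $t>0$.
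\item[(ii)] Under $(A)$, if $S\in E_+$, then $\varphi\,(dh-S)\in E'$ for all $\varphi\in\D_+$ with compact support.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\in E_\star$ and put $E''=G*S^{-1}*E$. By \eqref{chain}, and by \eqref{keyiff} with $a=\nu$, we have $G\in E''_\star$.

For $\eps>0$, let $\vartheta\in\D_\eps$ be equal to $1$ on $[2\eps,\infty)$. For $m,m'\in\M$,
\[
m*m'=(\vartheta m)*m'+((1-\vartheta)m)*(\vartheta m')\quad\text{on }(4\eps,\infty).
\]
So $\M\cap E''_\star$ is stable under convolution, and $G^{*j}\in E''_\star$ for all $j$.

Fix $N\ge1$ with $H^N\subset E'$, and an integer $M$ with $M\gamma-1\ge N$. Since $G\in\B$, we have $S*E''=G*E\subset E'$. Hence
\begin{equation}\label{pieces}
\vartheta S\in E,\qquad S*(\varphi G^{*j})\in E',\qquad1\le j\le M,\ \varphi\in\D_\eps .
\end{equation}
This holds for every $\eps$ if $\star=+$, and for large $\eps$ if $\star=\infty$.

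Let $D\in\B$ be carried by $[0,\infty)$. Put $\widetilde D=(1-\vartheta)D$, which is carried by $[0,2\eps]$. For $1\le l<M$,
\[
S*D^{*l}=S*(\vartheta D)*\sum_{i=0}^{l-1}D^{*i}*\widetilde D^{*(l-1-i)}+S*\widetilde D^{*l},
\]
and the last term equals $(\vartheta S)*\widetilde D^{*l}$ on $(2M\eps,\infty)$. By Taylor's formula we deduce that
\begin{equation}\label{taylor}
S*(\exp(D)-\delta_0)=P(D)*S*(\vartheta D)+Q(D)*(\vartheta S)+R(D)\quad\text{on }(2M\eps,\infty).
\end{equation}
Here $P(D)\in\M$ is a convolution polynomial in $D$ and $\widetilde D$, and $Q(D)=\sum_{l=1}^{M-1}\widetilde D^{*l}/l!\in\B$. The remainder is
\[
R(D)=S*D^{*M}*\int_0^1\frac{(1-u)^{M-1}}{(M-1)!}\exp(uD)\,du .
\]
It satisfies $\|R(D)\|_{H^N}\le C\|D\|_\B^Me^{\|D\|}$.

(i) Take $D=D_q$ with $q\in\Omega$. By Lemma \ref{region}, $P(D_q)$, $Q(D_q)$ and $R(D_q)$ are moderate in $\M$, $\B$ and $H^N$ respectively. Integrating the resolvent expansion
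\[
G_p=\sum_{j=1}^M(1-p)^{j-1}G^{*j}+(1-p)^MG^{*M}*G_p
\]
gives
\[
\vartheta D_q=\sum_{j=1}^M\frac{(1-q)^j}{j}\,\vartheta G^{*j}-\vartheta\,\Big(G^{*M}*\int_1^q(1-p)^MG_p\,dp\Big).
\]
The last term is moderate in $H^N$. Thus, on $(2M\eps,\infty)$,
\begin{equation}\label{param}
S*(\exp(D_q)-\delta_0)=m_0(q)*(\vartheta S)+\sum_{j=1}^Mm_j(q)*S*(\vartheta G^{*j})+v(q),
\end{equation}
where $m_0$ is moderate in $\B$, the other $m_j$ are moderate in $\M$, and $v$ is moderate in $H^N$.

Multiply \eqref{param} by $b(q)$ and apply $I_t$. By \eqref{inv}, the left side becomes $F_t-n(t<\zeta)S$. On the right side, $I_t$ acts only on $bm_j$ and $bv$, and the result belongs to $E'$ by \eqref{pieces}. Hence $F_t-n(t<\zeta)S\in E'(2M\eps)$, which proves (i).

(ii) The zeros of $\Psi$ form a group, which is trivial by $(A)$. Near $0$ we have $\re\Psi(\xi)\ge c\xi^2$, unless $X$ is a pure drift. In all cases $|\Psi(\xi)|\ge c\min(1,\xi^2)$, and therefore $1-|\hat G(\xi)|\ge c\min(1,\xi^4)$. Consequently
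\[
\sum_{j>M}\frac{|\hat G|^j}{j}\le|\hat G|^M\,\big|\log(1-|\hat G|)\big|
\]
shows that $\sum_{j>M}G^{*j}/j$ converges in $H^N$.

Let $\chi$ be smooth with compact support, equal to $1$ on $[0,z]$, where $z>\sup\operatorname{supp}\varphi$. Then $D=\chi D_0$ belongs to $\B$. By \eqref{pieces} we have $S*(\vartheta D)\in E'$. By \eqref{ladder} we have $dh=S*\exp(D)$ on $[0,z)$. Now apply \eqref{taylor} with $\eps$ small.
\end{proof}

\noindent{\it Proof of Theorem $\ref{criterion}$.}
Let $E=C^r\cap\mathcal H$. The equivalence of (3) and (4) is \eqref{chain} with $\star=+$. Proposition \ref{time} with $E'=E$ shows that (3) implies (2) and (5). Clearly (2) implies (1).

Assume (1). We have $S\in E^{-1}_+$. If $S\in E^s_+$, then $F_t-n(t<\zeta)S\in E^{s+\gamma}_+$ by Proposition \ref{time}(i). Since $F_t\in E_+$ and $n(t<\zeta)>0$, we get $S\in E^{s+\gamma}_+$. Finitely many steps give (3).

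Suppose now that $\Pi\in E_\infty$. Then $K*(\varphi\Pi)\in E$ for all $\varphi$ supported far enough to the right. So $S\in E_\infty$ by \eqref{chain}, and $F_t\in E_\infty$ by Proposition \ref{time}(i). A partition of unity shows that the local forms of (1)--(4) imply the uniform ones.

Finally, assume (5) as well. If $S\in E^s_+$, then Proposition \ref{time}(ii) gives $\varphi S\in E^{s+\gamma}$ for all $\varphi\in\D_+$ with compact support. Since $S\in E_\infty$, this means that $S\in E_+^{s+\gamma}$. We conclude as before. Condition $(B)$ was used only in the assertions about $F_t$. $\Box$

\medskip
\noindent{\it Proof of Theorem $\ref{leading}$.}
The proof of the equivalence of (1)--(4) applies to any admissible space, and in particular to $H^s$. Assume these conditions. By \eqref{chain}, $\nu\in(S^{-1}*H^s)_+$. By Lemma \ref{twist}, $S^{-1}*H^{s+\gamma}$ improves $S^{-1}*H^s$. Apply \eqref{keyeq} to this pair, with $a=\nu_+$ and with $a=-\nu$. Using \eqref{gen}, we find
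\[
\varphi S-S*(\varphi\nu)\in H^{s+\gamma},\qquad-\varphi\Pi+G^{-1}*(\varphi\nu)\in K^{-1}*H^{s+\gamma}.
\]
Convolve the second relation with $K$ and add the first. This gives $\varphi S-K*(\varphi\Pi)\in H^{s+\gamma}$. Both assertions now follow from Proposition \ref{time}. $\Box$

\medskip
\noindent{\it Proof of Corollary $\ref{smooth}$.}
Part (i) follows from \eqref{inv}.

A finite measure $w$ lies in $C^\infty$ if and only if it lies in every $H^N$. This follows from the Sobolev embedding and from the inequality $\|w^{(j)}\|_{L^2}^2\le\|w\|\,\|w^{(2j)}\|_\infty$, applied to mollifications of $w$. Since $(2+|\xi|)^{-C}\le|\hat K(\xi)|\le1$, we see that $K*(\varphi\Pi)\in C^\infty$ if and only if $\varphi\Pi\in C^\infty$. Theorem \ref{criterion} then gives the equivalence in (ii).

When $\Pi\in C^\infty_+$, we may take $E=E'=H^N$ in \eqref{pieces}. Then \eqref{param} shows that $\varphi\,(S*\exp(D_q))$ is moderate in $H^N$, for all $N$ and all $\varphi\in\D_+$. By \eqref{inv}, $t\mapsto\varphi F_t$ is smooth with values in $H^N$. This completes (ii).

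For (iii), mark with a star the objects attached to $-X$. The Wiener--Hopf factorisation shows that the law of $(\overline X_t,\overline X_t-X_t)$ has Laplace transform in $t$ equal to
\[
q\,b(q)\,b^*(q)\,\big(S*\exp(D_q)\big)\otimes\big(S^**\exp(D_q^*)\big).
\]
Each of the last two factors is moderate in $\M$, and moderate in $H^N$ after multiplication by $\varphi\in\D_+$. Applying $I_t$ gives a smooth density $j_t(x,y)$ on $(0,\infty)^2$. By time reversal, the killed transition density from $x$ to $y$ is
\[
p_t(y-x)-\int_0^\infty j_t(y+z,x+z)\,dz .
\]
The same representation and the Cauchy--Schwarz inequality allow us to differentiate under the integral. $\Box$

\medskip
\noindent{\it Proof of Corollary $\ref{explicit}$.}
In this proof a prime refers to $X'$, and $\partial$ denotes differentiation. We first check that $(\Psi-\Psi')/(1+\Psi')=\hat w$ for some $w\in L^1$.

In case (a), $G'$ is a two-sided exponential law, so $\partial G'\in L^1$ and $\|T_xG'-G'+x\,\partial G'\|\le Cx^2$. In case (b), $G'$ is a one-sided exponential law, so $\|T_xG'-G'\|\le C|x|$. In case (c), scaling gives $\|\partial^jp_s'\|=C_js^{-j/\alpha}$. If $\alpha\le1$, this yields $\|T_xG'-G'\|\le C|x|^{\alpha'}$. If $\alpha>1$, we may assume that $\alpha'>1$, and we get $\partial G'\in L^1$ and $\|T_xG'-G'+x\,\partial G'\|\le C|x|^{\alpha'}$. In each case $w$ is obtained by integrating these differences against the jump measure in $\Psi-\Psi'$, and adding a multiple of $\partial G'$ when $\alpha>1$.

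Both $1+\Psi$ and $1+\Psi'$ have positive real part. So their ratio $1+\hat w$ avoids $(-\infty,0]$. By the Wiener--L\'evy theorem, $\log(1+\Psi)-\log(1+\Psi')$ is the transform of an integrable function. Since $-\log(1+\Psi)=\int(e^{i\xi x}-1)\,\nu(dx)$, the measure $\nu-\nu'$ is finite. By scaling,
\[
\nu'(dx)=\frac\alpha{|x|}\,\e\big(e^{-|x/X_1'|^\alpha};\,xX_1'>0\big)\,dx .
\]
As $\log|X_1'|$ is integrable, $\nu'$ differs by a finite measure from $\alpha\,\p(xX_1'>0)\,e^{-|x|}dx/|x|$. Since $K=\mu_{\nu+\nu_+}$, it follows that $K=\Lambda*m$, where $m$ is invertible in $\M$ and
\[
\hat\Lambda(\xi)=(1-i\xi)^{-2\alpha\rho}(1+i\xi)^{-\alpha(1-\rho)}.
\]
We may therefore replace $K$ by $\Lambda$ in condition (4).

(i) The function $\hat\Lambda$ is an elliptic symbol of order $-\omega$. So convolution with $\Lambda$ is an isomorphism from $B^{r-\omega}_{\infty,\infty}$ onto $B^r_{\infty,\infty}$, see \cite[Sec.~2.3]{Tr}. The latter space is $C^r$ for non-integer $r>0$. Moreover $\M\subset B^{-1}_{\infty,\infty}$.

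(ii) Here $\Lambda$ is a convolution of $\omega$ exponential laws on one half line or the other. Each of them maps $C^r$ onto $C^{r+1}$, and the two kinds differ by an invertible element of $\M$. Let $\Lambda_0$ have density $e^x\mathbf 1_{x<0}$. For $u\in\M$, it follows that $\Lambda*u\in C^{r+\omega-1}$ if and only if $v=\Lambda_0*u\in C^r$. Put $\bar u(x)=u((x,\infty))$. Then
\[
v=\bar u-\Lambda_0*\bar u,\qquad\bar u(x)=v(x)+\int_x^\infty v(y)\,dy .
\]
Hence $v\in C^r$ if and only if $\bar u\in C^r$. For $u=\varphi\Pi$ we have $\bar u(x)=\varphi(x)\overline\Pi(x)+\int_x^\infty\overline\Pi\,d\varphi$. This is in $C^r$ for all $\varphi\in\D_+$ if and only if $\overline\Pi\in C^r_+$.

(iii) The measure $\Lambda$ is the law of a difference of independent gamma variables, whose shape parameters add up to $\omega$. If $\omega\le1$, its density tends to $\infty$ at $0$. So $\Lambda*(\varphi\Pi)$ is unbounded when $\varphi\ge0$ and $\varphi\Pi$ has an atom. $\Box$

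\medskip
\noindent{\it Proof of Theorem $\ref{sharp}$.}
Fix $c_0>0$ with $\Pi((-\infty,-c_0])>0$. Call a jump \emph{deep} if it is at most $-c_0$, and let $Y$ be $X$ with its deep jumps removed. The exponent of $Y$ differs from $\Psi$ by a bounded function. The maximal inequality of \cite[Sec.~5.1]{BSW} therefore gives
\[
\p\big(\sup_{u\le2s}|Y_u|>r\big)\le Cs\,(1+\Psi^*(1/r)).
\]
This is at most $1/2$ for $s\le s(r)=c/(1+\Psi^*(1/r))$, if $c$ is small. By assumption, $s(r)=r^{o(1)}$ along some sequence of values of $r$ tending to $0$.

Let $g=\sum_{j\ge1}2^{-j}g_j$, where $g_j$ is a smooth probability density supported in $[2^{-j},2^{-j}+r_j]$. The numbers $r_j<2^{-j}$ will be chosen below.

Fix $j,k\ge1$. Choose $z$ with $\p(\overline X_j<z)\ge1/2$, and an integer $l\ge z/c_0$. Put $r=r_j$ and $s=\min(s(r),1/(2j))$. For $t\in[1/j,j]$, consider the following four independent events:
\begin{itemize}
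\item $Z$ has exactly $k$ jumps in $[0,t]$, all before time $s$ and all drawn from $g_j$;
\item $|Y_u|\le r$ for all $u\le2s$;
\item $X$ has no deep jump in $[0,s]$ and exactly $l$ deep jumps in $(s,2s]$;
\item $X_u-X_{2s}<z$ for all $u\in[2s,t]$.
\end{itemize}
Their intersection has probability at least $c(j,k)s^{k+l}$, where $c(j,k)>0$ depends neither on $t$ nor on the numbers $r_i$. On this intersection,
\[
\sup_{u\le t}(X_u+Z_u)\in\Delta_{j,k}=[k2^{-j}-r,\ k2^{-j}+(k+1)r].
\]
Along our sequence, $s^{k+l}/r\to\infty$. So we can choose $r_j<2^{-j}/(j2^j+1)$ in such a way that the law of the supremum gives $\Delta_{j,k}$ a mass at least $j$ times its length, for all $k\le j2^j$ and all $t\in[1/j,j]$. Every open subinterval of $(0,\infty)$ contains one of these intervals for each large $j$. The theorem follows. $\Box$

\end{document}
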